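# All Three for Free: Robust Prompt Linear Dynamic Logic, with Optimal Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neider, Weinert and Zimmermann showed that any two of robustness, ω-regular expressiveness and prompt operators can be added to LTL without raising the complexity of verification and synthesis. They left the combination of all three, rPrompt-LDL, open. We show that it has PSPACE-complete model checking and 2EXPTIME-complete games under a polarity condition on tests, and that both problems are undecidable without such a condition. We also compute the *optimal* prompt bound of a game in doubly-exponential time, which was open even for Prompt-LTL. Finally, we translate robust LDL into LDL with polynomial blow-up when subformulas are shared. The previous translation was triply exponential.

## 1. Previous and new results

The best previous results known to us are the following.

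* **Combining the extensions.** Neider, Weinert and Zimmermann [1], building on robust LTL [2], prove that rLDL and rPrompt-LTL have model checking in PSPACE and games in 2EXPTIME. For rPrompt-LDL they prove decidability only when every guard is test-free and has infinitely many matches on every trace. That reduction produces doubly-exponential guards. They leave open the complexity of this fragment and the decidability of the full logic.
* **Optimal bounds.** Deciding whether a Prompt-LTL specification is realizable for some bound is 2EXPTIME-complete [3]. The least bound is computable in polynomial space for model checking [4]. For games, the best exact algorithms take triply-exponential time [5, 6]. Tentrup, Weinert and Zimmermann [7] approximate the least bound within a factor of two in doubly-exponential time and state the exact problem as open. (The conference version of [5] announced a doubly-exponential algorithm, but the journal version gives a triply-exponential one.)
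* **Removing robustness.** The translation from rLDL to LDL in [1] is triply exponential, and [1] asks whether this is unavoidable.

### The logic

Formulas and guards over a finite set of propositions, which is part of the input, are given by

$$\varphi::=p\mid\neg\alpha\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\alpha\to\varphi\mid\langle r\rangle\varphi\mid[r]\varphi\mid\langle r\rangle_{\mathbf p}\varphi,$$
$$r::=\xi\mid\varphi?\mid r+r\mid r;r\mid r^*.$$

Here $\xi$ is propositional, and $\alpha$ is a formula without the *prompt operator* $\langle\cdot\rangle_{\mathbf p}$. The prompt-free formulas form rLDL. The formulas without implications and with only atoms negated form rPrompt-LDL.

Fix a trace $w$ and a bound $k\in\mathbb N$. At each position $i$, a formula has four bits, indexed by $h\in\{1,2,3,4\}$. Guards match as in dynamic logic: $\xi$ consumes one letter satisfying it, and a test consumes nothing. In an *$h$-match*, tests are evaluated by their bit $h$. The semantics of [1] is as follows.

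* Atoms, $\wedge$ and $\vee$ are classical in each bit.
* Every bit of $\neg\alpha$ is the complement of bit 1 of $\alpha$.
* Bit $h$ of $\alpha\to\varphi$ is 1 iff bit $h$ of $\varphi$ is 1, or each bit of $\alpha$ is at most the corresponding bit of $\varphi$.

For the modalities, let $M_h$ be the set of end positions of $h$-matches of $r$ starting at $i$. Let $G_h\subseteq M_h$ contain those at which bit $h$ of $\varphi$ is 1.

* Bit $h$ of $\langle r\rangle\varphi$ is 1 iff $G_h\neq\emptyset$.
* Bit $h$ of $\langle r\rangle_{\mathbf p}\varphi$ is 1 iff $G_h\cap[i,i+k]\ne\emptyset$.
* Bit $h$ of $[r]\varphi$ is $b_1\vee\dots\vee b_h$, where
  * $b_1$ says that $G_1=M_1$;
  * $b_2$ says that $G_2=M_2$, or $M_2$ is infinite and $M_2\setminus G_2$ is finite;
  * $b_3$ says that $M_3=\emptyset$, or $G_3$ is infinite, or $M_3$ is finite and $G_3\neq\emptyset$;
  * $b_4$ says that $M_4=\emptyset$ or $G_4\neq\emptyset$.

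A trace satisfies the *specification* $(\varphi,h)$ with bound $k$ if bit $h$ of $\varphi$ is 1 at position 0. This is the threshold $0^{h-1}1^{5-h}$ of [1]. The remaining threshold $0000$ is trivial.

*Model checking* asks whether a single $k$ works for all traces of a finite transition system $\mathcal S$. *Solving a game* on a finite labelled arena with vertex set $V$ asks whether, for some $k$, Player 0 can enforce the specification from a given vertex.

Formulas are represented with shared subformulas. Each distinct subformula contributes one plus the length of its own guard to the *size* $n$, where a test counts as one symbol. Up to a constant factor, this is at most the size used in [1], which counts guards with their multiplicity in the syntax tree.

The *rank* of an occurrence of a prompt operator is the number of box *guards* that contain it. Bodies of boxes and guards of diamonds do not count. A specification $(\varphi,h)$ is **admissible** if

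* all ranks are 0, or
* $h=1$, $\varphi$ has no implication, and all ranks are even.

Rank 0 covers all of rLDL, rPrompt-LTL and the decidable fragment of [1]. At $h=1$ it also covers Prompt-LTL with linear overhead, using

$$\mathsf X=\langle\mathtt{tt}\rangle,\quad \mathsf F=\langle\mathtt{tt}^*\rangle,\quad\mathsf F_{\mathbf p}=\langle\mathtt{tt}^*\rangle_{\mathbf p},\quad\mathsf G=[\mathtt{tt}^*],$$
$$\varphi\,\mathsf U\,\psi=\langle(\varphi?;\mathtt{tt})^*\rangle\psi,\qquad\varphi\,\mathsf R\,\psi=\mathsf G\psi\vee\bigl(\psi\,\mathsf U\,(\varphi\wedge\psi)\bigr).$$

### New results

**Theorem 1 (all three for free).** For admissible specifications, model checking is PSPACE-complete and solving games is 2EXPTIME-complete. If some bound works, then so does one that is at most $|\mathcal S|\,2^{O(n)}$ for model checking and at most $|V|\,2^{2^{O(n)}}$ for games.

**Theorem 2 (optimal bounds).** Let $\lambda=\log_2(k+4)$. The traces satisfying an admissible specification with bound $k$ are recognized by a deterministic parity automaton with $2^{\lambda^{O(n^4)}}$ states and $2^{O(n^2)}$ priorities, constructible in time $2^{\lambda^{O(n^4)}}$.

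For games, the least bound and a finite-state strategy achieving it are computable in doubly-exponential time. The same holds for Prompt-LTL realizability. For model checking, the least bound is computable in polynomial space.

**Theorem 3 (dichotomy).** Fix $h$ and $D\subseteq\mathbb N$, and consider the rPrompt-LDL formulas whose ranks all lie in $D$. Model checking is PSPACE-complete and solving games is 2EXPTIME-complete if

* $D\subseteq\{0\}$, or
* $h=1$ and all elements of $D$ have the same parity.

In every other case both problems are undecidable. In particular, both are undecidable for full rPrompt-LDL at every nontrivial threshold.

**Theorem 4 (removing robustness).** Each bit of an rLDL formula of size $n$ is defined by an LDL formula of size $O(n^7)$, computable in polynomial time. Test-free formulas are translated to test-free formulas. Without sharing, and hence in the measure of [1], the size is $2^{n^{O(1)}}$.

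We use two standard facts. A Büchi automaton with $m$ states can be converted into a deterministic parity automaton with $2^{O(m\log m)}$ states and $O(m)$ priorities, in time polynomial in this bound and the alphabet size [8]. Parity games with $m$ vertices and $d$ priorities are positionally determined, and winning strategies are computable in time $m^{O(d)}$ [9].

## 2. A two-valued core logic

*Core formulas* are built from atoms by the classical connectives $\neg,\wedge,\vee$ and three modalities: $\langle N\rangle\psi$, $\langle N\rangle^\infty\psi$ and $\langle N\rangle_{\mathbf p}\psi$. Here $N$ is a finite automaton with an initial and a final state. It has $\varepsilon$-edges, test edges labelled by core formulas, and letter edges labelled by propositional formulas. Only letter edges advance the position. A guard is identified with its linear-size Thompson automaton.

We take the state sets $Q_\mu$ of distinct modal subformulas $\mu$ to be disjoint, and write $q_\mu$ for the initial state. If $\mu$ has body $\psi$ and $q\in Q_\mu$, put

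$$\operatorname{Good}(q,i)=\{j:\text{a path on }w\text{ leads from }q\text{ at }i\text{ to the final state at }j,\text{ and }\psi\text{ holds at }j\}.$$

The three modalities say, respectively, that $\operatorname{Good}(q_\mu,i)$ is nonempty, is infinite, or meets $[i,i+k]$. All three are monotone in their tests and bodies. We write $w,k\models\theta$ for truth at position 0.

A core formula is *positive* if every occurrence of a prompt operator lies below an even number of negations. By structural induction, making the prompt operators of a positive formula more permissive preserves its truth. In particular, positive formulas are monotone in $k$.

**Lemma 5.** Bit $h$ of $\varphi$ is defined by a core formula $\varphi^h$ of size $O(n)$. If $(\varphi,h)$ is admissible, then $\varphi^h$ is positive.

*Proof.* Translate atoms, $\wedge$, $\vee$ and both diamonds bit by bit, writing $r^h$ for $r$ with each test $\chi$ replaced by $\chi^h$. Put

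$$(\neg\alpha)^h=\neg\alpha^1,\qquad(\alpha\to\psi)^h=\psi^h\vee\bigwedge_{g=1}^4(\neg\alpha^g\vee\psi^g),\qquad([r]\psi)^h=b_1\vee\dots\vee b_h,$$

where

$$\begin{aligned}
b_1&=\neg\langle r^1\rangle\neg\psi^1,\\
b_2&=\neg\langle r^2\rangle\neg\psi^2\vee\bigl(\langle r^2\rangle^\infty\mathtt{tt}\wedge\neg\langle r^2\rangle^\infty\neg\psi^2\bigr),\\
b_3&=\neg\langle r^3\rangle\mathtt{tt}\vee\langle r^3\rangle^\infty\psi^3\vee\bigl(\neg\langle r^3\rangle^\infty\mathtt{tt}\wedge\langle r^3\rangle\psi^3\bigr),\\
b_4&=\neg\langle r^4\rangle\mathtt{tt}\vee\langle r^4\rangle\psi^4.
\end{aligned}$$

These clauses restate the semantics. Each subformula and each guard is copied a constant number of times.

Bodies of boxes and conclusions of implications receive an even number of negations, which settles rank 0. If $h=1$ and there is no implication, only $b_1$ is used. The number of negations above a prompt occurrence is then congruent to its rank modulo 2. ∎

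## 3. Evaluating a trace in blocks

Fix a core formula $\theta$ of size $O(n)$. It need not be positive in this section.

### Fixed points

For a modal subformula $\mu$, define a relation $E_i$ on $Q_\mu$ and a set $F_i\subseteq Q_\mu$:

* $(q,q')\in E_i$ iff a path ending in a letter edge leads from $q$ at $i$ to $q'$ at $i+1$;
* $q\in F_i$ iff $i\in\operatorname{Good}(q,i)$.

Both are computable in polynomial time from $w(i)$ and the truth values at $i$ of the tests and the body. We have

$$\operatorname{Good}(q,i)=\{i: q\in F_i\}\cup\bigcup_{q'\in E_i(q)}\operatorname{Good}(q',i+1).$$

Let $R_i=\{q:\operatorname{Good}(q,i)\neq\emptyset\}$ and $Z_i=\{q:\operatorname{Good}(q,i)\text{ is finite}\}$. These sequences solve

$$R_i=F_i\cup\{q:E_i(q)\cap R_{i+1}\neq\emptyset\},\qquad Z_i=(Q_\mu\setminus R_i)\cup\{q:E_i(q)\subseteq Z_{i+1}\}.\tag{1}$$

They are the least solutions, where $R$ is regarded as given in the second equation. For $R$, use induction on the distance to an element of $\operatorname{Good}(q,i)$. For $Z$, use induction on the least $d$ with $\operatorname{Good}(q,i)\subseteq[i,i+d)$.

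The *systems* of $\theta$ are these two recurrences for each non-prompt modal subformula. Each has the form $X_i=\Phi_i(X_{i+1})$ with $\Phi_i$ monotone. We certify least solutions by a version of the breakpoint idea of Miyano and Hayashi [10].

**Lemma 6.** If $X$ is the least solution of a system, then for each $i$ we have $X_i=\Phi_i\cdots\Phi_{j-1}(\emptyset)$ for all large $j$. Conversely, a solution is least if for infinitely many $i$ this equation holds for some $j>i$.

*Proof.* The sets $\Phi_i\cdots\Phi_{j-1}(\emptyset)$ increase with $j$, so they stabilize at some $L_i$. The sequence $L$ is a solution contained in every solution. Under the converse hypothesis, $X_i=L_i$ for infinitely many $i$, and equality propagates backwards. ∎

### Blocks

Let $k\ge1$, and let $\Pi$ be the union of the sets $Q_\mu$ over all prompt subformulas $\mu$.

An *offset vector* is an element $x\in\{0,\dots,k\}^\Pi$. At a position $i$, the intended value of $x_q$ is the distance from $i$ to the first element of $\operatorname{Good}(q,i)$, capped at $k$. It is $k$ if that set is empty.

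A *type* consists of a triple $(X,Y,v)$ and a flag. Each of $X,Y$ assigns a set of states to every system, and $v$ is a bit. A flagged type must have $X=Y$. There are $2^{O(n)}$ types.

Given a word $u$ of length $k$, and a type $s$ and an offset vector $x$ for its right end, we evaluate $u$ as follows. Put $S_i=\{q:x_q<i\}$ for $0\le i\le k$. Take $X_k,Y_k,v_k$ from $s$, except that all sets in $Y_k$ are empty if $s$ is flagged. For each prompt subformula put $H_k=\emptyset$ and $C_k=\mathrm{id}$.

For $i=k-1,\dots,0$, process the subformulas bottom-up. Atoms and Boolean connectives are evaluated as usual, using $u(i)$. For a modal subformula $\mu$, compute $E_i,F_i$ from the values already obtained, and continue as follows.

* **If $\mu$ is not prompt,** apply (1) to $X_{i+1}$ and to $Y_{i+1}$ to obtain its components of $X_i$ and $Y_i$. In the equation for $Z_i$, always take $R_i$ from $X_i$. Declare $\langle N\rangle\psi$ true iff $q_\mu\in R_i$, and $\langle N\rangle^\infty\psi$ true iff $q_\mu\notin Z_i$, reading both sets from $X_i$.
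* **If $\mu$ is prompt,** put $H_i=F_i\cup\{q:E_i(q)\cap H_{i+1}\ne\emptyset\}$ and $C_i=E_iC_{i+1}$, composing relations from left to right. Declare $\mu$ true iff
$$q_\mu\in H_i\quad\text{or}\quad C_i(q_\mu)\cap S_{i+1}\neq\emptyset.\tag{2}$$

Let $v_i$ be the value obtained for $\theta$. For the prompt subformulas also compute, from left to right,

$$A_0=\mathrm{id},\quad J_0=\emptyset,\quad A_{i+1}=A_iE_i,\quad J_{i+1}=J_i\cup\{q:A_i(q)\cap F_i\neq\emptyset\}.$$

The evaluation has two outputs:

$$g_{u,s}(x)=(X_0,Y_0,v_0),\qquad f_{u,s}(x)_q=\min\bigl(\{i<k:q\in J_{i+1}\}\cup\{k\}\bigr).$$

Call $(X_i,Y_i,v_i,H_i,C_i,A_i,J_i,S_i)$ the $i$th *frame*. It has $O(n^2)$ bits. The recurrences form a polynomial-time *local condition* on $u(i)$ and the frames $i$ and $i+1$. For given $u,s,x$, exactly one sequence of frames has the prescribed sets $S_i$ and satisfies the local and boundary conditions.

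Now cut $w=u_0u_1\cdots$ into blocks of length $k$. An *annotation* consists of types $s_b$, with triples $(X^b,Y^b,v^b)$, and offset vectors $x^b$, such that for all $b\ge0$

$$(X^b,Y^b,v^b)=g_{u_b,s_{b+1}}(x^{b+1}),\qquad x^b=f_{u_b,s_{b+1}}(x^{b+1}).\tag{3}$$

It is *accepting* if $v^0=1$ and infinitely many types are flagged.

**Lemma 7.** We have $w,k\models\theta$ iff $w$ has an accepting annotation.

*Proof.* Given an accepting annotation, we show by induction on subformulas that all computed truth values are correct. Only a modal subformula $\mu$ needs attention. Its $E_i$ and $F_i$ are correct in every block by the induction hypothesis.

Suppose $\mu$ is prompt. Its coordinates of each $x^b$ are computed from these $E_i,F_i$, so they have their intended values. Consider offset $i$ of a block. A good match inside the block is within distance $k$, and one exists iff $q_\mu\in H_i$. A later good match is reached through some state $q\in C_i(q_\mu)$ at the next boundary. There is one within distance $k$ iff some such $q$ has offset at most $i$ at that boundary. Thus (2) is correct.

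Suppose $\mu$ is not prompt. By (3), the $R$-components of the sets $X_i$ glue together to a solution of the first system in (1). For consecutive flagged boundaries $b<b'$, this component satisfies

$$X^b=Y^b=\Phi_{bk}\cdots\Phi_{b'k-1}(\emptyset).$$

By Lemma 6 it is the least solution, so it is correct. The same argument then applies to $Z$.

It follows that $v^0=1$ gives $w,k\models\theta$.

Conversely, suppose $w,k\models\theta$. Give $X^b,v^b,x^b$ their true values at position $bk$. By Lemma 6, we can flag infinitely many boundaries so far apart that $X^b=\Phi_{bk}\cdots\Phi_{b'k-1}(\emptyset)$ for all systems and all consecutive flagged $b<b'$. For arbitrary $b$, define $Y^b$ by this expression, with $b'$ the first flagged boundary after $b$. This is an accepting annotation. ∎

**Corollary 8.**

1. If $\theta$ is prompt-free or $k=0$, its models are recognized by a Büchi automaton whose states have $O(n)$ bits.
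2. For arbitrary $\theta$ and $k$, they are recognized by a Büchi automaton whose states have $\operatorname{poly}(n,\log(k+2))$ bits.

In both cases transitions can be checked in polynomial time.

*Proof.* For bound 0, delete the letter edges of each prompt automaton and use an ordinary diamond. For a prompt-free formula, take blocks of length 1. There are no offsets, so accepting annotations are the accepting runs of an automaton whose states are the types.

In general, guess an annotation and its frames. Store the position within the block, the current frame, and the types and offset vectors at both ends of the block. The second equation of (3) is checked as $J_{i+1}=\{q:x^b_q\le i\}$ for all $i<k$. ∎

## 4. Proof of Theorem 1

We apply the alternating-colour technique of Kupferman, Piterman and Vardi [3] to the positive core formula $\theta=\varphi^h$.

Add a fresh proposition $\mathit{tick}$. Obtain $\hat\theta$ by replacing each $\langle N\rangle_{\mathbf p}$ with $\langle\hat N\rangle$, where $\hat N$ uses two copies of $N$ to allow only paths that consume at most one tick. Then $\hat\theta$ is prompt-free and has size $O(n)$. For every extension $\hat w$ of $w$ by ticks, positivity gives two implications.

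* **(a)** If distinct ticks are at distance at least $k$, then $w,k\models\theta$ implies $\hat w\models\hat\theta$.
* **(b)** If any $\ell$ consecutive positions contain a tick, then $\hat w\models\hat\theta$ implies $w,2\ell\models\theta$.

**Model checking.** Form the product of $\mathcal S$ with the Büchi automaton for $\neg\hat\theta$, choosing ticks freely on edges. It has $m=|\mathcal S|2^{O(n)}$ vertices. Call an accepting path *pumpable* if, between any two consecutive ticks, it visits a vertex on a tick-free cycle.

Suppose a pumpable path exists, and let $k$ be arbitrary. Inserting $k$ copies of such a cycle between consecutive ticks gives an accepting path whose ticks are at least $k$ apart. By (a), its trace violates $\theta$ with bound $k$. So no bound works.

Conversely, suppose a trace violates $\theta$ with bound $2(m+1)$. Put ticks at the multiples of $m+1$. By (b), this yields an accepting path. It is pumpable, because the $m$ tick-free edges between consecutive ticks repeat a vertex.

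Thus some bound works iff $2(m+1)$ works iff there is no pumpable path. To search for one, add a bit recording whether a vertex on a tick-free cycle has been seen since the last tick. The cycle test and the resulting Büchi emptiness test are reachability problems on exponential-size graphs whose edges are decidable in polynomial space. They are therefore in PSPACE.

**Games.** Take a deterministic parity automaton for "$\hat\theta$ and infinitely many ticks". It has $2^{2^{O(n)}}$ states and $2^{O(n)}$ priorities. Form its product with the arena. In each round Player 0 chooses whether to tick, and then the owner of the current vertex moves. This parity game is solvable in doubly-exponential time.

If Player 0 wins the original game with bound $k$, she wins the product by ticking at the multiples of $k+1$, by (a).

Conversely, fix a positional winning strategy in the product. Let $m=|V|2^{2^{O(n)}}$ be the number of pairs of a vertex and an automaton state. No consistent play has $m$ consecutive tick-free rounds. Otherwise a pair would repeat, and iterating that cycle would give a consistent play with finitely many ticks. By (b), the induced finite-state strategy wins the original game with bound $2m$.

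**Hardness.** Call a formula *two-valued* if its four bits always agree. For two-valued $\chi$, the formula

$${\sim}\chi:=[\chi?]\mathtt{ff}$$

is two-valued and is the classical negation of $\chi$. Indeed, if $\chi$ is false, there is no match and $b_1$ holds. If $\chi$ is true, there is exactly one match, it is not good, and $b_1,\dots,b_4$ all fail.

Conjunction, disjunction and both diamonds also preserve two-valuedness. Hence LTL embeds into prompt-free rPrompt-LDL for every $h$. The lower bounds follow from PSPACE-hardness of LTL model checking [11] and 2EXPTIME-hardness of LTL games [12]. ∎

## 5. Proof of Theorem 2

Determinizing the automaton of Corollary 8(2) costs an exponential in $k$, and $k$ may be doubly exponential. We avoid this by separating the counting from the Büchi condition. For the counting, we represent downward-closed sets of offset vectors by their maximal elements, as in antichain algorithms [13]. The main point is that there are very few maximal elements.

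### 5.1 Layered graphs have few maximal vectors

A *marked graph* of length $t$ and width $W$ has layers $0,\dots,t$ of at most $W$ nodes each. Edges lead from each layer to the next. Every node $p$ carries a set $S(p)\subseteq\Pi$. These sets are empty in layer 0 and do not decrease along edges.

The *vector* of a path $p_0\cdots p_t$ through all layers is given by

$$x_q=\max\{i:q\notin S(p_i)\}\qquad(q\in\Pi).$$

Equivalently, $S(p_i)=\{q:x_q<i\}$. Vectors are ordered coordinatewise.

**Lemma 9.** The set of vectors of a marked graph has at most

$$K=\bigl(W(\log_2(t+1)+2)\bigr)^{|\Pi|+1}$$

maximal elements.

*Proof.* The *level* of $c\in\{0,\dots,t\}$ is the exponent of 2 in $c+1$. Between two points of equal level lies a point of higher level. So every nonempty interval has a unique point of highest level, its *centre*. If one interval contains another and their centres have equal levels, then the centres coincide.

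For each maximal vector choose a path. Partition $\{0,\dots,t\}$ into the maximal intervals on which $S(p_i)$ is constant, and call them *phases*. There are at most $|\Pi|+1$ phases. The *signature* of the path lists, for each phase in order, the level of its centre $c$ and the name of the node $p_c$.

We assume here that nodes are named from a fixed set of $W$ names, distinct within each layer, and that the name of $p$ determines $S(p)$. We make this part of the definition of width. In our application the names are frames. There are at most $K$ signatures.

Suppose distinct maximal vectors $x,y$ have the same signature. Their paths then run through the same chain of sets $S$. Let their phases end at $a_0<\dots<a_l=t$ and $b_0<\dots<b_l=t$. An element $q$ entering $S$ just after phase $j$ has $x_q=a_j$ and $y_q=b_j$. An element that never enters has $x_q=y_q=t$.

Let $j$ be the first index with $a_j\neq b_j$, and assume by symmetry that $a_j>b_j$. Let $j'>j$ be least with $a_{j'}\le b_{j'}$. It exists because $a_l=b_l$. Then

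$$(a_{j'-1},a_{j'}]\subseteq(b_{j'-1},b_{j'}].$$

These two phases therefore have the same centre $c$, and the two paths visit the same node $p$ in layer $c$.

Follow the path of $x$ up to $p$ and the path of $y$ afterwards. The resulting vector $z$ agrees with $x$ on $S(p)$ and with $y$ elsewhere. We have $a_i\ge b_i$ for all $i<j'$, strictly for $i=j$. Hence $z\ge y$ and $z\ne y$, contradicting the maximality of $y$. ∎

**Lemma 10.** If a marked graph is presented layer by layer, its maximal vectors can be computed deterministically while storing $O(WK)$ vectors.

*Proof.* For each node $p$ of the current layer, keep the maximal vectors of the paths from layer 0 to $p$. Lemma 9, applied to the graph truncated at $p$, bounds each list by $K$. Extending a path by an edge to $p'$ adds 1 to the coordinates outside $S(p')$. This preserves the order, so the next lists can be computed from the current ones. ∎

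### 5.2 Eliminating the offsets

Let $\theta=\varphi^h$ be positive. By Corollary 8(1), we may assume that $k\geq1$ and that prompt operators are nested to depth $d\ge1$ in $\theta$. Note that $d=O(n)$.

**Lemma 11.**

1. Each map $f_{u,s}$ is monotone.
2. Each output bit of $g_{u,s}$ is monotone or antitone in $x$, in a direction independent of $u$ and $s$.
3. Any composition of $d$ maps of the form $f_{u,s}$ is constant.

*Proof.* Since $\theta$ is positive, all occurrences of a subformula that contains a prompt operator lie below the same number of negations modulo 2. Call such a subformula even or odd accordingly. Prompt subformulas are even. The evaluation of prompt-free subformulas does not depend on $x$.

Decrease $x$, so that the sets $S_i$ grow. We claim that the computed truth values of even subformulas can only rise, and those of odd subformulas can only fall. Use induction on subformulas. The Boolean cases are immediate.

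For an even modal subformula, $E_i$ and $F_i$ grow. If it is not prompt, backward induction on $i$ in (1) shows that its $R$-sets grow and its $Z$-sets shrink, in both $X_i$ and $Y_i$. If it is prompt, then $H_i,C_i,A_i,J_i$ grow, so (2) is preserved and its output offsets can only decrease. For an odd modal subformula, which is never prompt, all directions are reversed. This proves the claim, and with it parts 1 and 2.

The $Q_\mu$-coordinates of $f_{u,s}(x)$ depend only on those coordinates of $x$ that belong to prompt subformulas strictly inside $\mu$. After $j$ maps, the coordinates of prompt subformulas of nesting depth at most $j$ are therefore independent of the argument. This proves part 3. ∎

By part 3, for each sequence of types the second equation of (3) has exactly one solution, namely

$$x^b=f_{u_b,s_{b+1}}\circ\dots\circ f_{u_{b+d-1},s_{b+d}}(\mathbf 0).$$

The first equation of (3) thus becomes $(X^b,Y^b,v^b)=\Gamma_b(s_{b+1},\dots,s_{b+d+1})$, where

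$$\Gamma_b(\sigma_0,\dots,\sigma_d)=g_{u_b,\sigma_0}\circ f_{u_{b+1},\sigma_1}\circ\dots\circ f_{u_{b+d},\sigma_d}(\mathbf 0).$$

The *table* $\Gamma_b$ has $2^{O(n^2)}$ bits and depends only on the blocks $u_b,\dots,u_{b+d}$.

A Büchi automaton reading $\Gamma_0\Gamma_1\cdots$ can guess the types while remembering $d+1$ consecutive ones. It checks these equations, checks $v^0=1$, and requires infinitely many flags. By Lemma 7 it accepts iff $w,k\models\theta$. It has $2^{O(n^2)}$ states.

Determinizing it gives a parity automaton $\mathcal D$ with $2^{2^{O(n^2)}}$ states and $2^{O(n^2)}$ priorities. These bounds do not depend on $k$.

### 5.3 Computing the tables online

**Lemma 12.** The table $\Gamma_b$ can be computed deterministically in one left-to-right pass over $u_b\cdots u_{b+d}$, using $\lambda^{O(n^4)}$ bits of memory and $\lambda^{O(n^4)}$ time per letter.

*Proof.* Take $b=0$. Fix types $\sigma_0,\dots,\sigma_d$ and one output bit $\gamma$ of $g_{u_0,\sigma_0}$. By Lemma 11(2), we can choose $\epsilon\in\{0,1\}$ in advance so that

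$$U_0=\{x:\gamma(x)=\epsilon\}$$

is downward closed. Put $U_j=f_{u_j,\sigma_j}^{-1}(U_{j-1})$ for $1\le j\le d$. These sets are downward closed by Lemma 11(1). The required table bit equals $\epsilon$ iff $\mathbf 0\in U_d$, that is, iff $U_d\neq\emptyset$. Moreover,

$$U_j=\bigcup_{y\in\max U_{j-1}}U_{j,y},\qquad\text{where }U_{j,y}=\{x:f_{u_j,\sigma_j}(x)\le y\}.\tag{4}$$

For the block $u_j$, form a marked graph of length $k$ whose nodes in each layer are frames, marked by their $S$-components. Edges are given by the local condition together with $S_i\subseteq S_{i+1}$. In layers 0 and $k$, keep only the frames satisfying the boundary conditions for $\sigma_j$, including $S_0=\emptyset$. The paths through this graph are exactly the evaluations of $u_j$ against $\sigma_j$, one for each vector $x$. Its width is $W=2^{O(n^2)}$.

Each set we need is the vector set of a subgraph.

* For $U_0$, keep in layer 0 only the frames with $\gamma=\epsilon$.
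* For $U_{j,y}$, keep in each layer $i+1$ only the frames with $J_{i+1}\supseteq\{q:y_q\le i\}$.

The edges leaving layer $i$ are known once $u_j(i)$ has been read. So Lemma 10 computes $\max U_0$ while reading $u_0$. While reading $u_j$, we run it in parallel for all $y\in\max U_{j-1}$, and then obtain $\max U_j$ from (4).

By Lemma 9 and (4), $|\max U_j|\le K^{j+1}$. Since $|\Pi|=O(n)$ and $\lambda\ge2$, we have $K\le\lambda^{O(n^3)}$. We therefore store $O(WK^{d+1})\le\lambda^{O(n^4)}$ vectors of $O(n\lambda)$ bits each, together with a position counter. Updates take time polynomial in this bound. Treating all $2^{O(n^2)}$ table bits in parallel stays within $\lambda^{O(n^4)}$. ∎

### 5.4 Completing the proof

Run $d+1$ staggered copies of the algorithm of Lemma 12, so that one starts at each block boundary. Feed each finished table to $\mathcal D$ and emit the resulting priority. At all other steps emit a priority of least significance. This is the deterministic parity automaton of Theorem 2.

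For games, Theorem 1 restricts the search to $k\le|V|2^{2^{O(n)}}$. For such $k$ we have $\lambda\le2^{O(n)}\log_2(|V|+2)$, so the automaton has at most

$$2^{\,2^{O(n^5)}\,(\log_2(|V|+2))^{O(n^4)}}$$

states. Its product with the arena is a parity game of doubly-exponential size with $2^{O(n^2)}$ priorities, which is solvable in doubly-exponential time. Binary search finds the least winning $k$. A positional strategy in the corresponding product gives an optimal finite-state strategy.

For Prompt-LTL realizability, the least bound is at most doubly exponential [3]. Use the same automata, splitting each letter into an input move and an output move.

For model checking, the relevant bounds have polynomially many bits by Theorem 1. Each can be tested in polynomial space by an on-the-fly emptiness check, using Corollary 8(2) for $\neg\theta$. ∎

## 6. Proof of Theorem 3

### The decidable cases

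The hardness proofs in Section 4 use no prompt operators, so they apply to every $D$. Theorem 1 gives the upper bounds, except when $h=1$ and all ranks are odd. In that case $\neg\varphi^1$ is positive, by the proof of Lemma 5. So some bound works iff $k=0$ works, and Corollary 8(1) gives the upper bounds.

### Encoding counter machines

For the other cases we use the idea of Alur et al. [4] that upper and lower bounds with a common parameter can measure exact distances.

Let $\mathcal M$ be a deterministic two-counter machine started with both counters zero. Its halting problem is undecidable [14]. Each transition $\tau$ has a source and a target. For $j=1,2$, it requires counter $j$ to be zero or to be positive, and it has an update $\delta_j(\tau)\in\{-1,0,1\}$. It decrements only counters that it requires to be positive. Add two auxiliary counters, initially zero, with $\delta_0(\tau)=0$ and $\delta_3(\tau)=1$.

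Use propositions $a_0,\dots,a_3$ and $e$, and one proposition for each transition. In classical notation, put

$$\pi_{c,j}=\mathsf X^c\mathsf F_{\mathbf p}a_j,\qquad\mathit{gap}_{c,j}=\pi_{c,j}\wedge\bigwedge_{1\le b<c}\neg\pi_{b,j}.$$

For $c\in\{2,3,4\}$, the formula $\mathit{gap}_{c,j}$ says that the next strictly later $a_j$ is at distance exactly $k+c$.

Let $\rho_0$ be an LTL formula expressing the following conditions.

1. Position 0 carries $a_0,\dots,a_3$ and a transition leaving the initial state, and it does not carry $e$. Also, $\mathsf{FG}e$ holds.
2. Every position carries exactly one transition, which changes only on entering an $a_0$-position.
3. At a position satisfying $a_0\wedge\neg e$, and for $j=1,2$, the proposition $a_j$ holds iff the current transition requires counter $j$ to be zero. If this position is not 0, the source of its transition is the target of the transition at the preceding position.
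4. The first $e$-position carries $a_0$, and its predecessor carries $a_3$.

Define

$$\rho=\rho_0\wedge\mathsf G\bigwedge_{j,\tau}\bigl(\neg e\wedge a_j\wedge\tau\to\mathit{gap}_{3+\delta_j(\tau),j}\bigr).$$

**Claim.** The formula $\rho$ has a model with bound $k$ iff $\mathcal M$ runs for at least $L=k+3$ steps.

*Proof.* Write $c_j(t)\le t$ for the value of counter $j$ after $t$ steps.

Suppose the run begins with $\tau_0,\dots,\tau_{L-1}$. Label each block $[tL,(t+1)L)$, for $t<L$, by $\tau_t$. Label all positions from $L^2$ on by $\tau_{L-1}$ and $e$. Put $a_j$ exactly at the positions $tL+c_j(t)$ for $0\le t\le L$. Successive occurrences of $a_j$ are then at distance $L+\delta_j(\tau_t)$, and $a_3$ holds at $L^2-1$. This trace satisfies $\rho$.

Conversely, take a model. Up to the first $e$-position, $a_0$ holds exactly at the multiples of $L$. So that position is $sL$ for some $s\ge1$, and each block $t<s$ carries a single transition $\tau_t$.

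We show by induction on $t<\min(s,L)$ that $\tau_0,\dots,\tau_{t-1}$ is a run ending in the source of $\tau_t$, and that the first $a_j$ at or after $tL$ is at $tL+c_j(t)$. The case $t=0$ is condition 1. Assume the statement for $t$. Since $c_j(t)<L$, this occurrence of $a_j$ lies in block $t$, and condition 3 shows that $\tau_t$ is enabled. The gap formula puts the next $a_j$ at

$$tL+c_j(t)+L+\delta_j(\tau_t)=(t+1)L+c_j(t+1).$$

Together with condition 3 this gives the induction step. It also shows that block $t$ contains only one $a_j$.

If $s<L$, the only $a_3$ in block $s-1$ has offset $s-1<L-1$, contradicting condition 4. Hence $s\ge L$, and $\mathcal M$ runs for at least $L$ steps. ∎

Consequently, $\mathcal M$ halts iff there is a bound with which all traces satisfy $\neg\rho$.

### Meeting the rank restriction

We can write

$$\neg\rho\equiv\neg\rho_0\vee\mathsf F\bigvee_{j,\tau}(\neg e\wedge a_j\wedge\tau\wedge\eta_{j,\tau}),$$

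where each $\eta_{j,\tau}$ is a disjunction of formulas $\pi_{c,j}$ and their negations. By Section 4, $\neg\rho_0$ has a two-valued prompt-free translation. The operators $\wedge,\vee,\mathsf F$ are classical in every bit.

It remains to express $\pi$ and $\neg\pi$ in bit $h$ with ranks in $D$, for each of the two-valued formulas $\pi=\pi_{c,j}$. The translations need only be correct at $\neg e$-positions of traces satisfying $\mathsf{FG}e$, because $\neg\rho_0$ holds on all other traces.

*Case $h=1$.* Here $D$ contains an even number $d$ and an odd number $d'$. Use ${\sim}^d\pi$ and ${\sim}^{d'}\pi$.

*Case $h\ge2$.* Here $D$ contains some $d\ge1$. For two-valued $\chi$, put

$$I(\chi)=[\,\mathtt{tt}?+(\chi?;\mathtt{tt}^*)\,]e,$$

and evaluate it at a $\neg e$-position $i$ of a trace satisfying $\mathsf{FG}e$. If $\chi$ is false, the only match is $i$ and it is not good, so all bits are 0. If $\chi$ is true, every position from $i$ on is a match and almost all are good, so $b_2$ holds. Thus bit $h$ of $I(\chi)$ equals $\chi$.

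The formulas ${\sim}^d\pi$ and $I({\sim}^{d-1}\pi)$ both have rank $d$, and they express $\pi$ and $\neg\pi$ in some order.

In either case, prefix the resulting formula by $\mathsf X$, and let $\mathcal S$ be the complete graph, with loops, on the set of letters. Model checking succeeds iff $\mathcal M$ halts. Giving all vertices to Player 1 proves the same for games. ∎

**Remark.** Bit 1 of rPrompt-LDL is classical Prompt-LDL. So the upper bounds for Prompt-LDL that [1] quotes from [6] also need a restriction on tests. Indeed, $[(\mathsf F_{\mathbf p}a)?]\mathtt{ff}$ belongs to the stated syntax but is not monotone in $k$. Our proofs do not use those bounds, and Theorem 1 establishes them when all ranks are even.

## 7. Proof of Theorem 4

By Lemma 5, it suffices to express $\langle r\rangle^\infty\psi$ in LDL with additional size $O(|r|^7)$, sharing $\psi$ and the tests of $r$. Let $x,y$ range over the $m\le|r|$ letter edges of the Thompson automaton of $r$. These correspond to the occurrences of propositional atoms in $r$.

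### Guards for parts of a run

We need guards for three sets of paths:

* $\mathit{pre}_y$ describes the paths from the initial state that end with the edge $y$;
* $\mathit{post}_x$ describes the paths from the target of $x$ to the final state;
* $\mathit{mid}_{x,y}$ describes the paths from the target of $x$ that end with the edge $y$.

For $r=x$, these are $x$, $\mathtt{ff}^*$ and $\mathtt{ff}$, respectively.

For $r=s+s'$ and $r=s;s'$, they are inherited from the operand containing the relevant edges, and $\mathit{mid}_{x,y}=\mathtt{ff}$ if the edges lie in different operands. There are three exceptions, all for $r=s;s'$ with $x$ in $s$ and $y$ in $s'$:

$$\mathit{pre}_y=s;\mathit{pre}_y(s'),\qquad\mathit{post}_x=\mathit{post}_x(s);s',\qquad\mathit{mid}_{x,y}=\mathit{post}_x(s);\mathit{pre}_y(s').$$

For $r=s^*$, a path either stays within one iteration or leaves it, which gives

$$\mathit{pre}_y=s^*;\mathit{pre}_y(s),\qquad\mathit{post}_x=\mathit{post}_x(s);s^*,$$
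$$\mathit{mid}_{x,y}=\mathit{mid}_{x,y}(s)+\bigl(\mathit{post}_x(s);s^*;\mathit{pre}_y(s)\bigr).$$

Each recursive step adds $O(|r|)$ symbols to $\mathit{pre}$ and $\mathit{post}$, and $O(|r|^2)$ symbols to $\mathit{mid}$. So all these guards have length $O(|r|^3)$.

### Sparser and sparser sets of positions

Fix a trace. Let $\ell(x,i)$ be the supremum of $\operatorname{Good}(q,i)$, where $q$ is the target of $x$. It is $-\infty$ if this set is empty and $\infty$ if it is infinite. Splitting paths at a letter edge gives the following facts.

* **(P1)** If $\mathit{mid}_{x,y}$ matches from $i$ to $j$, then $j>i$ and $\ell(y,j)\le\ell(x,i)$.
* **(P2)** If $j$ is a position with $i<j\le\ell(x,i)$, then for some $y$ the guard $\mathit{mid}_{x,y}$ matches from $i$ to $j$ and $\ell(y,j)=\ell(x,i)$.
* **(P3)** For any $j>i$, the formula $\langle r\rangle^\infty\psi$ holds at $i$ iff for some $y$ the guard $\mathit{pre}_y$ matches from $i$ to $j$ and $\ell(y,j)=\infty$.

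For (P2) and (P3), classify the good matches at or after $j$ by the edge that consumes letter $j-1$. There are finitely many classes, so one of them has the same supremum as their union.

Define sets of positions $T_0\supseteq T_1\supseteq\cdots$ by $T_0=\mathbb N$ and

$$\nu_t(x,i)=\bigl|T_t\cap(i,\ell(x,i)]\bigr|,\qquad T_{t+1}=\{i\in T_t:\nu_t(x,i)=2t+1\text{ for some }x\}.$$

**Lemma 13.** $T_{m+1}=\emptyset$.

*Proof.* Suppose otherwise. For $t=m,\dots,0$ we choose $i_t\in T_{t+1}$ and $x_t$ with $\nu_t(x_t,i_t)=2t+1$, and write $\ell_t=\ell(x_t,i_t)$. Start with any $i_m\in T_{m+1}$.

Given the choice for some $t\ge1$, let $i_{t-1}$ be the first element of $T_t\cap(i_t,\ell_t]$, and let $x_{t-1}$ witness its membership in $T_t$. The interval $(i_{t-1},\ell_t]$ contains $2t$ elements of $T_t\subseteq T_{t-1}$. The interval $(i_{t-1},\ell_{t-1}]$ contains only $2t-1$ elements of $T_{t-1}$. Hence $\ell_{t-1}<\ell_t$, and altogether

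$$i_m<\dots<i_0<\ell_0<\dots<\ell_m.$$

By (P2), each of the $m+1$ values $\ell_t$ equals $\ell(y,i_0+1)$ for some $y$. But there are only $m$ edges $y$. ∎

**Lemma 14.** Suppose $T_t$ is infinite, $j\in T_t$, and $T_{t+1}$ has no element at or after $j$. Then $\ell(y,j)=\infty$ iff $\nu_t(y,j)\ge2t+1$.

*Proof.* The forward direction holds because $T_t$ is infinite. For the converse, suppose that $\ell=\ell(y,j)$ is finite and $\nu_t(y,j)\ge2t+1$. Then some $j'\in T_t$ with $j'\ge j$ has exactly $2t+1$ elements of $T_t$ in $(j',\ell]$. By (P2), or trivially if $j'=j$, we have $\ell(y',j')=\ell$ for some $y'$. So $j'\in T_{t+1}$, a contradiction. ∎

### The formula

Define LDL formulas by $\chi_0=\mathtt{tt}$ and

$$\begin{aligned}
\kappa_{t,0,x}&=\langle\mathit{post}_x\rangle\psi,\\
\kappa_{t,d+1,x}&=\bigvee_y\langle\mathit{mid}_{x,y}\rangle(\chi_t\wedge\kappa_{t,d,y}),\\
\chi_{t+1}&=\chi_t\wedge\bigvee_x(\kappa_{t,2t+1,x}\wedge\neg\kappa_{t,2t+2,x}).
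\end{aligned}$$

Suppose $\chi_t$ defines $T_t$. By induction on $d$, the formula $\kappa_{t,d,x}$ holds at $i$ iff $\ell(x,i)\ge i$ and $\nu_t(x,i)\ge d$. The forward direction uses (P1). The backward direction uses (P2) at the first element of $T_t$ after $i$. It follows that $\chi_{t+1}$ defines $T_{t+1}$. Hence every $\chi_t$ defines $T_t$.

We claim that

$$\langle r\rangle^\infty\psi\ \equiv\ \bigvee_{t=0}^m\Bigl(\mathsf{GF}\chi_t\wedge\bigvee_y\langle\mathit{pre}_y\rangle\bigl(\chi_t\wedge\mathsf G\neg\chi_{t+1}\wedge\kappa_{t,2t+1,y}\bigr)\Bigr).$$

The right side implies the left by Lemma 14 and (P3). Conversely, suppose the left side holds at $i$. By Lemma 13 there is a $t\le m$ with $T_t$ infinite and $T_{t+1}$ finite. Choose $j\in T_t$ beyond $i$ and beyond all elements of $T_{t+1}$. Then (P3) supplies an edge $y$ that witnesses the right side.

We use only $t\le m$ and $d\le2m+2$, so there are $O(|r|^4)$ new subformulas. Each has a guard of length $O(|r|^3)$, and no new test is introduced. Performing the replacement bottom-up in $\varphi^h$ therefore takes polynomial time and gives an LDL formula of size $O(n^7)$. Unfolding the shared subformulas costs at most one exponential. ∎
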